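\documentclass[conference,10pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,bm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Esp}{E_{\text{sp}}}
\newcommand{\Ef}{E_{\text{f}}}
\newcommand{\Pem}{\mathsf{P}_{\text{e}|m}}
\newcommand{\Pemax}{\mathsf{P}_{\text{e,max}}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}

\begin{document}
\title{Feedback and the Sphere Packing Bound\\
for Classical-Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For classical channels, the sphere packing bound is known to survive the
addition of a feedback link. In this paper, we prove that the same is true
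for every classical-quantum channel, even when the feedback is quantum and
unlimited. Hence, neither feedback nor entanglement improves the reliability
function above the critical rate. We then show that quantum feedback attains
the bound at \emph{all} rates, if $O(\log n)$ noiseless bits accompany the
$n$ channel uses. These bits are not needed when two of the channel states
are orthogonal. This determines the reliability function with quantum
feedback in both cases, except at the single rate where the bound becomes
infinite. The zero-error part of the result extends Shannon's formula for
the zero-error feedback capacity, and it is related to the Lov\'asz theta
function.
\end{abstract}

\section{Introduction}

The sphere packing bound of Shannon, Gallager and Berlekamp \cite{SGB} was
extended to classical-quantum channels by Dalai \cite{Dalai}, and to constant
composition codes for these channels by Dalai and Winter \cite{DW}. Renes
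\cite{Renes} and Li and Yang \cite{LiYang} proved that it is tight above the
critical rate. All these results concern codes without feedback.

With feedback the input depends on the past outputs, a message no longer has
a composition, and the usual proofs break down. For classical channels,
Dobrushin \cite{Dobrushin} treated the symmetric case, and Haroutunian
\cite{Haroutunian} gave a general bound which can be strictly weaker than the
sphere packing bound. The full bound was obtained by Nakibo\u{g}lu
\cite{Nakiboglu}, who completed a sketch by Augustin \cite{Augustin}. That
proof cuts the block into sub-blocks and tilts the channel in each of them by
an amount that depends on the outputs seen so far. It does not apply to a
quantum receiver, whose past is a quantum state on which one cannot
condition. In the quantum setting, feedback is understood at the level of
capacities and strong converses \cite{Bowen,CMW}, and the error exponent with
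classical feedback was recently found for the erasure channel \cite{Wilde}.
To our knowledge, it has remained open whether feedback can beat the sphere
packing bound on a general classical-quantum channel.

In this paper, we show that it cannot. Our argument resembles the one behind the
conditional bound of \cite[Sec.~V]{DW}. There, the code states are tested
against a product $F_{a_1}\otimes F_{a_2}\otimes\cdots$ of operators that
vary along an auxiliary sequence $\bm{a}$, and one keeps a large subcode for
which the same $\bm{a}$ is suitable. We let $\bm{a}$ be a sequence of
R\'enyi parameters, one for each of Augustin's sub-blocks. The new point is
that $\bm{a}$ can be computed from the message alone, without conditioning on
any output.

We then prove a matching direct result. Below the critical rate, the bound
was known to be attained with non-signaling correlations and one noiseless
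bit \cite{OTB}, a resource which goes beyond quantum mechanics. We attain it
with quantum feedback and $O(\log n)$ noiseless bits. For a classical channel
one would decode into a short list and use the feedback to resolve the list.
We replace this step by a protocol which makes overlapping subspaces exactly
orthogonal. Finally, we discuss the consequences for zero-error
communication.

\section{Definitions}

A classical-quantum channel assigns a density operator $S_x$ on a space of
finite dimension $d$ to each $x$ in a finite alphabet $\mathcal{X}$. We write
$S_x^0$ for the projector onto the range of $S_x$, and $p_{\min}$ for the
smallest non-zero eigenvalue of any $S_x$. Logarithms are natural, and
$\|\cdot\|$ is the operator norm. The sphere packing exponent is
\begin{align*}
\Esp(R)&=\sup_{\rho\geq0}\,[E_0(\rho)-\rho R],\\
E_0(\rho)&=\max_P\Big[-\log\Tr\Big(\sum_xP(x)S_x^{\frac{1}{1+\rho}}
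\Big)^{1+\rho}\Big].
\end{align*}
By \cite[Th.~6]{Dalai}, for $0<s<1$ we have
\begin{equation}
\mu(s):=\max_F\min_x\log\Tr S_x^{1-s}F^s=-(1-s)E_0\Big(\frac{s}{1-s}\Big),
\label{eq:mu}
\end{equation}
where $F$ runs over density operators. Consequently,
\begin{equation}
-\mu(s)\leq(1-s)\Esp(R)+sR,\qquad 0<s<1.
\label{eq:line}
\end{equation}
The function $\Esp$ is infinite for rates below
\begin{equation}
R_\infty=\min_F\max_x\log\frac{1}{\Tr S_x^0F},
\label{eq:Rinf}
\end{equation}
see \cite{Dalai}. Since $S_x^{1-s}\geq p_{\min}^{1-s}S_x^0$ and $F^s\geq F$,
we have $-\mu(s)\leq R_\infty-(1-s)\log p_{\min}$, so $\Esp(R)$ is finite for
$R\geq R_\infty$. Being convex, it is continuous for $R>R_\infty$.

In a \emph{feedback code} with $M$ messages, length $n$ and $b$ side bits,
the two parties hold quantum systems of arbitrary finite dimension. They
follow a fixed schedule made of steps of the following kinds.
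\begin{itemize}
\item The sender applies to her systems a quantum operation which depends on
the message $m$.
\item The receiver applies a quantum operation to his systems, and may hand
any of them to the sender.
\item The sender applies an instrument, depending on $m$, with outcome
$x\in\mathcal{X}$, and the receiver obtains $S_x$. This happens $n$ times.
\item The sender applies an instrument, depending on $m$, with a binary
outcome which reaches the receiver without noise. This happens $b$ times.
\end{itemize}
At the end, the receiver measures his systems and names a message. Shared
entanglement and classical feedback are special cases of the second step. We
write $\Pem$ for the probability of error under message $m$, and
$\Pemax=\max_m\Pem$.

Let $\Pemax^{(n)}(R,b)$ be the infimum of $\Pemax$ over feedback codes with
$M\geq e^{nR}$. We define
\begin{align*}
\Ef(R)&=\limsup_{n\to\infty}-\frac1n\log\Pemax^{(n)}(R,0),\\
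\Ef^+(R)&=\sup_{b_n=o(n)}\limsup_{n\to\infty}
-\frac1n\log\Pemax^{(n)}(R,b_n).
\end{align*}
If $E(R)$ denotes the ordinary reliability function, then
$E(R)\leq\Ef(R)\leq\Ef^+(R)$.

\section{Sphere Packing Bound for Codes with Feedback}

\begin{theorem}
\label{th:converse}
For every channel and every $R\geq R_\infty$ there is a constant $C$ with
the following property. Any feedback code of length $n\geq2$ with
\begin{equation*}
\log M\geq nR+b\log2+Cn^{2/3}\log n
\end{equation*}
satisfies
\begin{equation*}
\Pemax\geq\exp\big(-n\Esp(R)-Cn^{2/3}\log n\big).
\end{equation*}
\end{theorem}

\begin{remark}
Adaptive tests between a classical-quantum channel and a \emph{fixed}
operator $F$ are well understood \cite{WBHK,SHW}. They lead to a bound in
which $F$ is chosen before $\rho$, and which for commuting states is
Haroutunian's exponent. In $\Esp$ the operator $F$ depends on $\rho$. The
task is thus to exchange these two optimizations, and this is why $F$ will
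vary in time.
\end{remark}

We need a measure of the overlap of two states which retains more
information than a single R\'enyi divergence. For positive semidefinite
operators $A=\sum_i\alpha_i\ket{e_i}\bra{e_i}$ and
$B=\sum_j\beta_j\ket{e'_j}\bra{e'_j}$, written in orthonormal bases, let
\begin{equation}
\Hm(A,B)=\sum_{i,j}|\braket{e_i}{e'_j}|^2
\frac{\alpha_i\beta_j}{\alpha_i+\beta_j},
\label{eq:H}
\end{equation}
with $0/0=0$. This is one of Petz's quasi-entropies \cite{Petz}, and the
weights are those used by Nussbaum and Szko{\l}a \cite{NS}. Its properties
are standard, and we include the short proofs.

\begin{lemma}
\label{lem:H}
The function $\Hm$ satisfies the following.
\begin{enumerate}
\item If $0\leq T\leq\one$, then $\Hm(A,B)\leq\Tr A(\one-T)+\Tr BT$.
\item $\Hm(\sum_xA_x,\sum_xB_x)\geq\sum_x\Hm(A_x,B_x)$.
\item If $\{\Lambda_x\}$ are completely positive maps whose sum preserves
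the trace, then $\sum_x\Hm(\Lambda_x(A),\Lambda_x(B))\geq\Hm(A,B)$.
\item If $S=\sum_kp_k\ket{\xi_k}\bra{\xi_k}$ and
$F=\sum_lf_l\ket{\phi_l}\bra{\phi_l}$ are spectral decompositions, then
\begin{equation*}
\Hm(A\otimes S,B\otimes F)=\!\!\sum_{k,l:\,p_k>0}\!\!
p_k|\braket{\xi_k}{\phi_l}|^2\,\Hm\Big(A,\frac{f_l}{p_k}B\Big).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Minimizing separately over each entry $\bra{e'_j}T\ket{e_i}$ of an arbitrary
operator $T$, we find
\begin{equation}
\Hm(A,B)=\min_T\big[\Tr A(\one-T)^\dagger(\one-T)+\Tr BTT^\dagger\big].
\label{eq:var}
\end{equation}
This gives 1), because $T^2\leq T$ and $(\one-T)^2\leq\one-T$ there. It also
gives 2), because the bracket is linear in $(A,B)$.

For 3), let $T_x$ be optimal for the $x$-th term and put
$T=\sum_x\Lambda_x^*(T_x)$. The map $\bigoplus_xT_x\mapsto T$ is unital and
completely positive. The Schwarz inequality for such maps gives
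$TT^\dagger\leq\sum_x\Lambda_x^*(T_xT_x^\dagger)$, and the corresponding
bound for $(\one-T)^\dagger(\one-T)$. We insert these in \eqref{eq:var}.
Finally, 4) is read off \eqref{eq:H}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:converse}]
Put $E=\Esp(R)$. By adding $O(n^{2/3})$ channel uses which the receiver
ignores, we may assume that $n=L^3$ with $L\geq2$. This only affects $C$. We
cut the block into $J=L^2$ sub-blocks of length $L$. Implicit constants
depend only on the channel and on $R$.

\emph{1) Auxiliary operators.} Let
$\mathcal{A}=\{\frac{2k-1}{2n}:1\leq k\leq n\}$. For $a\in\mathcal{A}$, let
$F_a^*$ attain the maximum in \eqref{eq:mu} for $s=a$, and set
\begin{equation*}
F_a=\Big(1-\frac1n\Big)F_a^*+\frac{\one}{nd}.
\end{equation*}
Since the power $a$ is operator monotone,
\begin{equation}
\Tr S_x^{1-a}F_a^a\geq e^{\mu(a)-2/n}\qquad\text{for all }x.
\label{eq:Fa}
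\end{equation}
Moreover, if $p$ is a non-zero eigenvalue of some $S_x$ and $f$ is an
eigenvalue of some $F_a$, then
\begin{equation}
|\log(p/f)|\leq c:=\log(nd/p_{\min}).
\label{eq:c}
\end{equation}

Given $\bm{a}\in\mathcal{A}^J$, consider the experiment in which the parties
run the code, but every channel use in sub-block $j$ outputs $F_{a_j}$
whatever the input. Let $Q_m(\bm{a})$ be the probability that the receiver
names $m$ in this experiment when the message is $m$. We claim that
\begin{equation}
\sum_mQ_m(\bm{a})\leq2^b.
\label{eq:sumQ}
\end{equation}
Indeed, let us also replace each side bit by a fresh uniform bit. Then
nothing travels from the sender to the receiver, so his decision has a
distribution $Q$ which does not depend on the message. Since
$\ket{z}\bra{z}\leq2(\one/2)$ for a bit $z$, each replacement lowers the
probability of any event by a factor of at most $2$. Hence
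$Q_m(\bm{a})\leq2^bQ(m)$, and \eqref{eq:sumQ} follows.

\emph{2) One sub-block.} Fix a message $m$. Everything that happens after
channel use $i-1$, up to the choice of the $i$-th input $x$, is described by
an instrument $\{\Lambda_{i,x}\}_x$ on the joint system of the two parties.
The joint states in the true and in the auxiliary experiment are
\begin{align*}
\tau_i&=\sum_x\Lambda_{i,x}(\tau_{i-1})\otimes S_x,\\
\sigma_i&=\sum_x\Lambda_{i,x}(\sigma_{i-1})\otimes F_a,
\end{align*}
where $\tau_0=\sigma_0$ and $a$ is the parameter of the current sub-block.
For real $u$, define
\begin{equation*}
h_i(u)=\Hm(\tau_i,e^u\sigma_i).
\end{equation*}
This function is continuous and non-decreasing, and $h_0(0)=1/2$. The
function $h_{jL}$ is determined by $m$ and $a_1,\ldots,a_j$.

Let $g_x(u)=\Hm(\Lambda_{i,x}(\tau_{i-1}),e^u\Lambda_{i,x}(\sigma_{i-1}))$.
By part 3) of Lemma~\ref{lem:H}, we have $\sum_xg_x\geq h_{i-1}$. By parts 2)
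and 4),
\begin{equation*}
h_i(u)\geq\sum_x\sum_{k,l}w_{xkl}\,g_x(u-\lambda_{xkl}),
\end{equation*}
where $w_{xkl}=p_k|\braket{\xi_k}{\phi_l}|^2$ and
$\lambda_{xkl}=\log(p_k/f_l)$ are computed from $S_x$ and $F_a$, for $p_k>0$.
Note that
\begin{equation*}
\sum_{k,l}w_{xkl}\,e^{-a\lambda_{xkl}}=\Tr S_x^{1-a}F_a^a.
\end{equation*}
Let $I$ be a bounded interval, and let $I'$ be obtained by extending $I$ by
$c$ on both sides. By \eqref{eq:c}, $I'-\lambda_{xkl}$ contains $I$. A change
of variable and \eqref{eq:Fa} then give
\begin{align*}
\int_{I'}h_i(u)e^{-au}du
&\geq\sum_x\Tr(S_x^{1-a}F_a^a)\int_Ig_x(u)e^{-au}du\\
&\geq e^{\mu(a)-2/n}\int_Ih_{i-1}(u)e^{-au}du.
\end{align*}

We apply this inequality $L$ times within sub-block $j$, starting from an
interval $[u,u+1]$. The first integral is at least $h_{(j-1)L}(u)e^{-au-1}$,
and the last interval has length $2cL+1$. Hence, for every $u$ and every
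choice of $a_j$, there is a $u'$ with $|u'-u|\leq cL+1$ and
\begin{equation}
h_{jL}(u')\geq h_{(j-1)L}(u)\,e^{a_j(u'-u)+L\mu(a_j)-\theta},
\label{eq:block}
\end{equation}
where $\theta=1+2L/n+\log(2cL+1)=O(\log n)$.

\emph{3) Choice of the sequence.} We have no control over the point $u'$, but
we can react to it when we choose the next parameter. We use the exponential
weights rule of online prediction \cite{CBL}. Put
\begin{equation*}
\beta=cL+1+L|R-E|,\qquad\Phi(v)=\beta L\log\big(1+e^{v/(\beta L)}\big).
\end{equation*}
Then $\Phi(v)\geq v^+:=\max(v,0)$, $0<\Phi'<1$ and $\Phi''\leq1/(4\beta L)$.

Start from $u_0=v_0=0$. For $j=1,\ldots,J$, let $a_j$ be a point of
$\mathcal{A}$ nearest to $\Phi'(v_{j-1})$. Let $u_j$ be the point $u'$ given
by \eqref{eq:block} for $u=u_{j-1}$, and set
\begin{equation*}
v_j=u_j-jL(R-E),\qquad\Delta_j=v_j-v_{j-1}.
\end{equation*}
This defines a sequence $\bm{a}(m)$ which depends only on the message. By
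\eqref{eq:line}, we have $\mu(a)\geq-E-a(R-E)$. Multiplying the inequalities
\eqref{eq:block}, we obtain
\begin{equation}
\log h_n(u_J)\geq-\log2-nE-J\theta+\sum_ja_j\Delta_j.
\label{eq:product}
\end{equation}
Since $|\Delta_j|\leq\beta$ and $|a_j-\Phi'(v_{j-1})|\leq1/(2n)$, Taylor's
formula gives
\begin{equation*}
\Phi(v_j)-\Phi(v_{j-1})\leq a_j\Delta_j+\frac{\beta}{2n}+\frac{\beta}{8L}.
\end{equation*}
We sum over $j$ and use $\Phi(0)=\beta L\log2$ to find
\begin{equation*}
\sum_ja_j\Delta_j\geq v_J^+-\beta L\Big(\log2+\frac18+\frac1{2L^2}\Big)
\geq v_J^+-\beta L.
\end{equation*}
With $r=\log2+J\theta+\beta L=O(n^{2/3}\log n)$, equation \eqref{eq:product}
becomes
\begin{equation*}
h_n(u_J)\geq e^{v_J^+-nE-r}.
\end{equation*}
On the other hand, the remaining steps of the code define an operator
$0\leq T\leq\one$ for the event that the receiver names $m$. Part 1) of
Lemma~\ref{lem:H} gives
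\begin{align*}
h_n(u_J)&\leq\Pem+e^{u_J}Q_m(\bm{a}(m))\\
&\leq e^{v_J^+}\big[\Pem+e^{n(R-E)}Q_m(\bm{a}(m))\big].
\end{align*}
The unknown quantity $v_J^+$ cancels, and we are left with
\begin{equation}
e^{-r}\leq e^{nE}\Pem+e^{nR}Q_m(\bm{a}(m)).
\label{eq:tradeoff}
\end{equation}

\emph{4) The subcode.} There are only $n^J$ sequences. Hence there is a set
$\mathcal{T}$ of at least $Mn^{-J}$ messages with the same $\bm{a}(m)$.
Averaging \eqref{eq:tradeoff} over $\mathcal{T}$ and using \eqref{eq:sumQ},
\begin{equation*}
e^{-r}\leq e^{nE}\Pemax+e^{nR}\,2^bn^J/M.
\end{equation*}
If $M\geq2^{b+1}n^Je^{nR+r}$, then $\Pemax\geq\frac12e^{-nE-r}$. Since
$J\log n=n^{2/3}\log n$, the theorem follows.
\end{IEEEproof}

\section{Attaining the Bound with Quantum Feedback}

For a classical channel, the sphere packing exponent is reached by giving
each message a decoding set, in such a way that no output lies in more than a
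few sets. The quantum version of this condition is $\sum_m\Pi_m\leq K\one$
for projectors $\Pi_m$. When the projectors do not commute, the receiver
cannot test them all and write down a list. The next theorem shows that he
does not need to.

\begin{theorem}
\label{th:identify}
Let $\Pi_1,\ldots,\Pi_M$, $M\geq2$, be projectors on a space of dimension
$D$, with $\sum_m\Pi_m\leq K\one$ and $K\geq1$. Suppose that the sender knows
$m$ and that the receiver holds a system in a state $S$. There is a protocol
which does not depend on $S$, uses feedback and $O(\log(K\log(4MD)))$ side
bits, and lets the receiver name $m$ with probability at least $\Tr S\Pi_m$.
\end{theorem}

\begin{remark}
The protocol makes no error at all on the range of $\Pi_m$. This is
essential, because an error of order $2^{-b}$ would destroy the exponent. Its
first step is a form of quantum fingerprinting \cite{BCWW}. Its second step
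is a single quantum query to the bits of $m$, which we design through Gram
matrices as is customary in query complexity \cite{BSS}.
\end{remark}

\begin{IEEEproof}
Label the messages by distinct strings $(m_1,\ldots,m_N)$ of
$N=\lceil\log_2M\rceil$ bits. Let $\mathcal{K}$ be the external direct sum of
the ranges of the $\Pi_m$, so that $\dim\mathcal{K}\leq MD$. Let $V$ map each
summand of $\mathcal{K}$ identically into the receiver's space. The block
matrix $\Gamma=V^\dagger V$ has identity blocks on the diagonal, and
$\|\Gamma\|=\|\sum_m\Pi_m\|\leq K$.

\emph{1) Making the subspaces nearly orthogonal.} For $z\in\{\pm1\}^M$, let
$Z(z)$ multiply the $m$-th summand of $\mathcal{K}$ by $z(m)$. If $z$ is
uniform, then $Z(z)\Gamma Z(z)-\one$ has mean zero and norm at most $K$. The
matrix Hoeffding inequality \cite[Th.~1.3]{Tropp} says that the average of
$\nu$ independent Hermitian matrices on $\mathcal{K}$ with these two
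properties has norm $\varepsilon$ or more with probability at most
$2\dim(\mathcal{K})e^{-\nu\varepsilon^2/(8K^2)}$. Thus, for
\begin{equation*}
\nu=\big\lceil8K^2(N+1)^2\log(4MD)\big\rceil,
\end{equation*}
there are $z_1,\ldots,z_\nu$ such that
\begin{equation*}
\frac1\nu\sum_{t=1}^\nu Z(z_t)\Gamma Z(z_t)=\one+Y,\qquad
\|Y\|\leq\frac1{N+1}.
\end{equation*}
The diagonal blocks of $Y$ vanish. The sender transmits the state
$\ket{\varphi_m}=\nu^{-1/2}\sum_tz_t(m)\ket{t}$. If $V_1$ maps a vector $\xi$
in the $m$-th summand to $V\xi\otimes\varphi_m$, then
$V_1^\dagger V_1=\one+Y$.

\emph{2) Making them orthogonal.} For $1\leq k\leq N$, let $Z_k$ multiply the
$m$-th summand by $(-1)^{m_k}$, and put $Z_0=\one$ and $m_0=0$. Let $Y_k$
consist of those blocks $(m,m')$ of $Y$ for which the labels first differ in
position $k$. Then
\begin{equation*}
Y=\sum_{k=1}^NY_k,\qquad Z_kY_kZ_k=-Y_k,\qquad\|Y_k\|\leq\|Y\|.
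\end{equation*}
For the last inequality, let $Y'$ keep the blocks of $Y$ whose labels agree
in the first $k-1$ positions. This is a pinching of $Y$, and
$Y_k=(Y'-Z_kY'Z_k)/2$. It follows that the operators
\begin{equation*}
\Gamma_0=\frac{\one}{N+1}+\frac Y2,\qquad
\Gamma_k=\frac{\one}{N+1}+\frac{Y_k}2\quad(1\leq k\leq N)
\end{equation*}
are positive, and that
\begin{equation}
\sum_{k=0}^N\Gamma_k=\one+Y,\qquad\sum_{k=0}^NZ_k\Gamma_kZ_k=\one.
\label{eq:split}
\end{equation}
Let $V_2=\sum_k\ket{k}\otimes\Gamma_k^{1/2}$. The first identity says that
$V_2^\dagger V_2=V_1^\dagger V_1$. Hence $V_2=UV_1$ for an isometry $U$ on
the range of $V_1$, and we extend $U$ to the receiver's whole space by
enlarging the second factor of its output.

The receiver applies $U$ and feeds back the register $k$. The sender applies
$\ket{k}\mapsto(-1)^{m_k}\ket{k}$ and returns the register. If the message is
$m$ and the initial vector is $V\xi$, with $\xi$ in the $m$-th summand, the
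receiver now holds $V_3\xi$, where
\begin{equation*}
V_3=\sum_k\ket{k}\otimes\Gamma_k^{1/2}Z_k.
\end{equation*}
By the second identity in \eqref{eq:split}, $V_3$ is an isometry. The images
of the summands are thus orthogonal, and a projective measurement finds $m$
with certainty.

\emph{3) Cost and error.} The two forward transmissions are done by
teleportation, with entanglement supplied over the feedback link. They take
$2\lceil\log_2\nu\rceil+2\lceil\log_2(N+1)\rceil$ side bits. For a general
state $S$ and message $m$, the probability of success is $\Tr S\Omega_m$ for
some operator $0\leq\Omega_m\leq\one$. It equals one on the range of $\Pi_m$.
So $\Omega_m\Pi_m=\Pi_m$, and therefore $\Omega_m\geq\Pi_m$.
\end{IEEEproof}

It remains to find good projectors. The minimax argument which produces them
is of the kind used for non-signaling codes in \cite{OTB}.

\begin{theorem}
\label{th:direct}
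For all $\rho>0$, $n\geq2$ and $M\geq2$ there is a feedback code with
$O(\log(n+\log M))$ side bits and
\begin{equation*}
\Pemax\leq8M^\rho e^{-nE_0(\rho)}.
\end{equation*}
If $M\leq e^{nR_\infty}$, there is such a code with $\Pemax=0$. The implicit
constant depends only on $d$.
\end{theorem}
\begin{IEEEproof}
Let $P$ attain $E_0(\rho)$, and let $\EE$ denote the average over
$\bm{x}\sim P^n$. Write $\bm{S}_{\bm{x}}=S_{x_1}\otimes\cdots\otimes S_{x_n}$,
and put
\begin{equation*}
s=\frac{\rho}{1+\rho},\qquad\delta=M^\rho e^{-nE_0(\rho)},\qquad
\gamma=M\delta.
\end{equation*}
For $A,B\geq0$, the minimum of $\Tr A(\one-T)+\Tr BT$ over $0\leq T\leq\one$
is at most $\Tr A^{1-s}B^s$ \cite{Audenaert}. Hence, for any density operator
$\bm{F}$ on the $n$ outputs, there are operators $0\leq T_{\bm{x}}\leq\one$
with
\begin{align*}
\EE\big[\Tr\bm{S}_{\bm{x}}(\one-T_{\bm{x}})&+\gamma\Tr\bm{F}T_{\bm{x}}\big]
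\leq\gamma^s\Tr\big(\EE[\bm{S}_{\bm{x}}^{1-s}]\bm{F}^s\big)\\
&\leq\gamma^se^{-n(1-s)E_0(\rho)}=\delta,
\end{align*}
where the second step is H\"older's inequality. The left hand side is affine
in $\bm{F}$ and in $\{T_{\bm{x}}\}$, which range over compact convex sets. By
the minimax theorem, one family $\{T_{\bm{x}}\}$ works for all $\bm{F}$. For
this family,
\begin{equation*}
\EE\Tr\bm{S}_{\bm{x}}(\one-T_{\bm{x}})\leq\delta,\qquad
\|\EE T_{\bm{x}}\|\leq1/M.
\end{equation*}
Let $\Pi_{\bm{x}}$ be the spectral projector of $T_{\bm{x}}$ for the interval
$[1/2,1]$. Since $\Pi_{\bm{x}}\leq2T_{\bm{x}}$ and
$\one-\Pi_{\bm{x}}\leq2(\one-T_{\bm{x}})$,
\begin{equation}
\EE\Tr\bm{S}_{\bm{x}}(\one-\Pi_{\bm{x}})\leq2\delta,\qquad
\|\EE\Pi_{\bm{x}}\|\leq2/M.
\label{eq:projectors}
\end{equation}

Draw $2M$ codewords $\bm{x}_m$ independently from $P^n$, and put $D=d^n$. The
mean of $\sum_m\Pi_{\bm{x}_m}$ has norm at most $4$. By the matrix Chernoff
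inequality \cite[Th.~1.1]{Tropp}, the sum has norm $K\geq4$ or more with
probability at most $D(4e/K)^K$. For $K=30+\log D$, this is at most
$e^{-30}$. By Markov's inequality, the average of
$\Tr\bm{S}_{\bm{x}_m}(\one-\Pi_{\bm{x}_m})$ over $m$ exceeds $4\delta$ with
probability at most $1/2$. We fix codewords for which neither event occurs,
and keep the best $M$ of them. Each has
$\Tr\bm{S}_{\bm{x}_m}(\one-\Pi_{\bm{x}_m})\leq8\delta$. The sender transmits
$\bm{x}_m$, and the parties then run the protocol of
Theorem~\ref{th:identify}.

For the last statement, the minimax theorem applied to \eqref{eq:Rinf} gives
a $P$ with $\|\sum_xP(x)S_x^0\|=e^{-R_\infty}$. The projectors
$\Pi_{\bm{x}}=\bm{S}_{\bm{x}}^0$ then satisfy \eqref{eq:projectors} with
$\delta=0$, and the same construction applies.
\end{IEEEproof}

We can now put the two bounds together.

\begin{theorem}
\label{th:main}
For every classical-quantum channel and every positive rate $R\neq R_\infty$,
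\begin{equation*}
\Ef^+(R)=\Esp(R).
\end{equation*}
If $S_xS_{x'}=0$ for some $x,x'$, then also $\Ef(R)=\Esp(R)$. For any
channel, if the supremum which defines $\Esp(R)$ is attained at some
$\rho\leq1$, then
\begin{equation*}
E(R)=\Ef(R)=\Ef^+(R)=\Esp(R).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{th:direct} gives $\Ef^+(R)\geq E_0(\rho)-\rho R$ for all
$\rho>0$, so $\Ef^+(R)\geq\Esp(R)$. For $R<R_\infty$ both sides are infinite.
For $R>R_\infty$, Theorem~\ref{th:converse} gives
$\Ef^+(R)\leq\Esp(R-\varepsilon)$ for all small $\varepsilon>0$, and we
conclude by continuity.

If two states are orthogonal, each side bit can be sent with one channel use,
and $O(\log n)$ extra uses change neither the rate nor the exponent. The last
statement follows from the bound
$E(R)\geq\max_{0\leq\rho\leq1}[E_0(\rho)-\rho R]$ of \cite{Renes,LiYang}.
\end{IEEEproof}

\begin{remark}
If no two states are orthogonal and no side bits are allowed, we obtain only
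the upper bound $\Ef(R)\leq\Esp(R)$ below the critical rate, and we do not
determine $\Ef(R)$ there. One should not expect equality in general, since it
fails at low rates for the binary symmetric channel with classical feedback
\cite{Berlekamp}.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} also determines $\Ef^+$ for some channels with quantum
inputs, by the standard teleportation argument \cite{BDSW}. Let $\{U_x\}$ be
the Weyl operators on the input of a channel $\mathcal{N}$, and assume that
$\mathcal{N}(U_x\,\cdot\,U_x^\dagger)=W_x\mathcal{N}(\cdot)W_x^\dagger$ for
unitaries $W_x$. This holds for Pauli, depolarizing and erasure channels. Let
$S_x$ be the normalized Choi state of $\mathcal{N}(U_x\,\cdot\,U_x^\dagger)$.
With entanglement, one use of $\mathcal{N}$ produces $S_x$ by dense coding.
Conversely, let the sender teleport a state $\omega$ and use the outcome $x$
as her input. The receiver holds $U_x^\dagger\omega U_x$ and $S_x$. He
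teleports the former through the latter, with some outcome $y$, and obtains
$W_y\mathcal{N}(\omega)W_y^\dagger$, which he can correct. So $\mathcal{N}$
and $\{S_x\}$ have the same $\Ef$ and the same $\Ef^+$.
\end{remark}

\section{Connections with the Lov\'asz Function}

Shannon \cite{Shannon} proved that the zero-error feedback capacity of a
classical channel is $R_\infty$, provided that two inputs can be told apart
with certainty. Zero-error communication with quantum feedback was introduced
by Duan, Severini and Winter \cite{DSW}, who characterized when it is
possible and gave an upper bound on its rate. For classical-quantum channels,
the rate $R_\infty$ was known to be achievable with non-signaling
correlations \cite{DuanWinter}.

Let $C_{0,\text{f}}$ be the supremum of the rates of feedback codes with
$\Pemax=0$ and no side bits. Let $C_{0,\text{f}}^+$ be the corresponding
asymptotic rate with $o(n)$ side bits. As in \cite{DW}, we write
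$\vartheta(G)$ for the logarithm of the Lov\'asz number \cite{Lovasz} of a
graph $G$. We say that a channel \emph{represents} $G$ if its inputs are the
vertices of $G$, and $S_xS_{x'}=0$ for distinct non-adjacent $x,x'$.

\begin{theorem}
Every classical-quantum channel has $C_{0,\text{f}}^+=R_\infty$, and
$C_{0,\text{f}}=R_\infty$ if two of its states are orthogonal. For any graph
$G$ which is not complete,
\begin{equation*}
\vartheta(G)=\min C_{0,\text{f}},
\end{equation*}
the minimum being over the channels which represent $G$.
\end{theorem}
\begin{IEEEproof}
Since $\Esp(R_\infty)$ is finite, Theorem~\ref{th:converse} shows that a code
with $\Pemax=0$ has
\begin{equation*}
\log M\leq nR_\infty+b\log2+O(n^{2/3}\log n).
\end{equation*}
Zero-error codes without side bits can be repeated, so this bounds
$C_{0,\text{f}}$ as well as $C_{0,\text{f}}^+$. Theorem~\ref{th:direct} gives
the matching codes, and two orthogonal states can carry the side bits. A
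channel which represents an incomplete graph has two such states. Finally,
the minimum of $R_\infty$ over the channels which represent $G$ is
$\vartheta(G)$, by an observation of Schrijver \cite[Th.~8]{Dalai} (see also
\cite[Sec.~IV]{DW}).
\end{IEEEproof}

Thus Shannon's formula holds unchanged for classical-quantum channels, and
Lov\'asz's bound on the capacity of a graph is the zero-error feedback
capacity of the worst classical-quantum channel which represents it.

\end{document}
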